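\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\TT{\mathbb{T}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\p{\partial}
\def\g{\gamma}
\def\la{\lambda}
\def\ep{\epsilon}
\def\Om{\Omega}
\def\La{\mathcal{L}_\alpha}
\newcommand{\step}[1]{\smallskip\noindent\textbf{\underline{#1}}\ }

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of illposedness for $\alpha$-patches]
{A short proof that the $\alpha$-SQG patch problem is illposed in $C^{k,\beta}$ and $W^{k,p}$}
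\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kiselev and Luo proved that for $0<\alpha<\frac12$ the $\alpha$-SQG patch problem is strongly illposed in $C^{2,\beta}$, $0\le\beta<1$, and in $W^{2,p}$, $p>\frac1{1-2\alpha}$, $p\neq2$. We give a short proof of both theorems. We write the boundary as a graph, follow a single particle on it, and test the equation against a wave packet. The same argument gives strong illposedness in every $C^{k,\beta}$ with $k+\beta>1$ and in every $W^{k,p}$ with $k-\frac1p>1$ and $p\ne2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The \texorpdfstring{$\alpha$}{a}-SQG equations}

The 2D Euler equation ($\alpha=0$) and the surface quasi-geostrophic equation ($\alpha=\frac12$) belong to the family of active scalar equations
\begin{equation}\label{eq:aSQG}
\p_t\omega+v\cdot\nabla\omega=0,\qquad v=K*\omega,\qquad K(z)=\frac{z^\perp}{|z|^{2+2\alpha}},
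\end{equation}
posed on $\RR^2$, with $z^\perp=(-z_2,z_1)$. We assume $0<\alpha<\frac12$ throughout. In this range a bounded, integrable $\omega$ generates a velocity that is bounded, continuous and divergence-free, but in general not Lipschitz.

\subsection{The \texorpdfstring{$\alpha$}{a}-SQG patch problem}

A patch is a solution that equals the characteristic function of a moving domain. For the Euler equation, non-endpoint H\"older regularity of the boundary persists for all time \cite{Chemin,BC}. So does $W^{2,p}$ regularity for $1<p<\infty$, while $C^2$ regularity may be lost \cite{KLEuler}. For $\alpha>0$, local existence is known in $C^\infty$ and in $L^2$-based spaces, through the work of Rodrigo \cite{Rodrigo}, Gancedo \cite{Gancedo}, and Gancedo and Patel \cite{GP}, who reached $H^2$. For recent uniqueness results see \cite{Luo,CS}.

Kiselev and Luo \cite{KL} explained this reliance on $L^2$. They found that the curvature of the boundary obeys, to leading order, a linear dispersive equation. They deduced strong illposedness in $C^{2,\beta}$ for $0\le\beta<1$, and in $W^{2,p}$ for $p>\frac1{1-2\alpha}$, $p\ne2$.

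\subsection{Motivation}

The mechanism in \cite{KL} is simple, but the proof is long. It constructs a Lagrangian flow of the whole boundary, derives a distributional equation for the curvature along this flow, and estimates the error terms once in the Sobolev setting and again in the H\"older setting. The condition $p>\frac1{1-2\alpha}$ is what makes the flow available. We know of no other proof. Our aim is to show that one needs neither the flow nor the curvature.

\subsection{Main results}

We use the definitions of \cite{KL}. A domain is a bounded connected open set bounded by a simple closed curve. For $X=C^{k,\beta}$ or $W^{k,p}$, we let $\|\Om\|_X$ be the $X$ norm, over one period, of an arc-length parametrization of $\p\Om$. We call $\Om$ an $X$ domain if this parametrization is of class $X$, and we set $\|\Om\|_X=\infty$ otherwise.

\begin{definition}\label{def:patch}
A family of domains $\Om_t$, $t\in[0,T]$, is an $\alpha$-patch with initial data $\Om_0$ if, with $v=K*\chi_{\Om_t}$,
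\begin{equation}\label{eq:weak}
\int_{\Om_0}\varphi(\cdot,0)\,dz=-\int_0^T\!\!\int_{\Om_t}(\p_t\varphi+v\cdot\nabla\varphi)\,dz\,dt
\end{equation}
for all $\varphi\in C_c^\infty(\RR^2\times[0,T))$.
\end{definition}

\begin{theorem}\label{thm:holder}
Let $0<\alpha<\frac12$, let $k\ge1$ be an integer, and let $0\le\beta\le1$ with $k+\beta>1$. There is a $C^{k,\beta}$ domain $\Om_0$ such that, for every $T>0$, every $\alpha$-patch on $[0,T]$ with initial data $\Om_0$ satisfies
\[
\esssup_{t\in[0,T]}\|\Om_t\|_{C^{k,\beta}}=\infty .
\]
\end{theorem}

\begin{theorem}\label{thm:sobolev}
Let $0<\alpha<\frac12$, let $k\ge2$ be an integer, and let $1\le p\le\infty$ with $p\neq2$ and $k-\frac1p>1$. There is a $W^{k,p}$ domain $\Om_0$ such that, for every $T>0$, every $\alpha$-patch on $[0,T]$ with initial data $\Om_0$ satisfies
\[
\esssup_{t\in[0,T]}\|\Om_t\|_{W^{k,p}}=\infty .
\]
\end{theorem}

\begin{remark}
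\hfill
\begin{enumerate}
\item A patch on $[0,T]$ is also a patch on any shorter interval $[0,T']$. Hence the case $k=2$ contains both main theorems of \cite{KL}.
\item The cases $k\ne2$, $\beta=1$, and $p\le\frac1{1-2\alpha}$ appear to be new. H\"older illposedness for $k\ge3$ and for $\beta=1$ was anticipated in \cite{KL}.
\item We assume no arc-chord bound on $\Om_t$ and no continuity in time.
\end{enumerate}
\end{remark}

\subsection{Outline of the proof}

Suppose that a patch stays bounded in $X$. We reach a contradiction in three steps.
\begin{enumerate}
\item The velocity is bounded, so a boundary that starts as a polar graph remains one for a short time. The graph solves an equation $\p_tf+V\p_xf=W$, in which $V$ and $W$ are integrals of a smooth function of $f$ and its difference quotients.
\item We follow one trajectory of $V$, given by Peano's theorem. Within distance $\rho$ of it and up to time $\rho^{2\alpha}$, the equation is linear, up to a slowly varying term and a small term. This takes only the mean value theorem.
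\item We test against a solution of the linear equation with frequency $\la$ slightly above $\rho^{-1}$. This packet does not see the slowly varying term. It stays within distance $\rho$ of the trajectory, yet it has time to disperse. Dispersion changes every $L^p$ norm except the $L^2$ norm, and this gives the contradiction.
\end{enumerate}

\subsection{Final remarks}

The dispersive mechanism is due to Kiselev and Luo \cite{KL}. So is the idea of testing against frequency-localized linear solutions over times slightly longer than $\la^{-2\alpha}$, with data summed over dyadic frequencies. The failure of $L^p$ bounds for the linear group goes back to Hirschman \cite{Hirschman} and Wainger \cite{Wainger}.

Polar graphs are a standard way to describe nearly circular patches, and their equation was paralinearized at high regularity in \cite{BCGS,MMS}. Our second step is a crude local form of Bony's paralinearization \cite{Bony}. Removing a drift by following one trajectory is familiar from \cite{CV}, testing by wave packets from \cite{IT,JO}, and the conical test function of Section~\ref{sec:graph} from \cite{Kruzhkov}. Our contribution is the observation that an estimate near a single trajectory suffices, and that this estimate is elementary. We use no result of \cite{KL} and no wellposedness theory.

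\subsection{Plan of the paper}

Section~\ref{sec:prelim} lists the textbook facts that we need. Sections~\ref{sec:graph} and~\ref{sec:linear} carry out the first two steps. Section~\ref{sec:packets} estimates the wave packets, and Section~\ref{sec:proof} proves both theorems at once.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We identify $\RR^2$ with $\CC$, so that $z^\perp=iz$. Functions on $\TT=\RR/2\pi\ZZ$ are regarded as periodic functions on $\RR$. We write
\[
\langle f,g\rangle=\int_\TT f\overline g\,dx,\qquad D_hf(x)=\frac{f(x+h)-f(x)}h .
\]
Fix a space $X$ as in Theorem~\ref{thm:holder} or~\ref{thm:sobolev}. Put $(m,p)=(k+\beta,\infty)$ in the H\"older case and $m=k$ in the Sobolev case. Let $p'$ be the dual exponent of $p$, and set
\[
r=m-\tfrac1p>1,\qquad \sigma=\tfrac12\min\{1,r-1\},\qquad \nu=\alpha\sigma .
\]
Note that $0<\nu<\min\{2\alpha,\sigma\}$ and $\sigma<r-1$. Constants in $\lesssim$ may depend on $\alpha$, $X$, the solution under consideration, and an integer $N$ where one appears. They never depend on $x,t,h,\rho$ or $\la$.

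\subsection{Function spaces}

Fix an even $\eta\in C_c^\infty(-1,1)$ with $\eta=1$ on $[-\frac12,\frac12]$. Let $P_\la$ be the Fourier multiplier $\eta(n/\la)$ on $\TT$. We write $B^m_p$ for the Besov space $B^m_{p,\infty}(\TT)$, with the norm
\[
|f|_{B^m_p}=|f|_{L^p}+\sup_{\la\ge1}\la^m|f-P_\la f|_{L^p}.
\]
The following facts are standard; see \cite[Chapter 3]{ST}.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} $B^{m+\ep}_p\subset X\subset B^m_p\subset B^r_\infty\subset C^{1,\sigma}$ for every $\ep>0$, and $\p_x$ maps $B^r_\infty$ to $B^{r-1}_\infty$.
\item\label{B2} $|\p_x^NP_\la f|_{L^\infty}\lesssim\la^N|f|_{L^\infty}$ for $N\ge0$ (Bernstein's inequality).
\item\label{B3} Let $a>0$. If $g_\la$, $\la=2^j$, has frequencies in $\la\le|n|\le2\la$ and $|g_\la|_{L^p}\lesssim\la^{-a}$, then $\sum_\la g_\la\in B^a_p$.
\end{enumerate}
Comparing $g'$ with $D_hg$ for $h=t^{1/2}$, we also have, for $0<t\le1$,
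\begin{equation}\label{eq:interp}
|g|_{L^\infty}\lesssim t\quad\text{and}\quad|g'|_{C^{0,\sigma}}\lesssim1\qquad\Longrightarrow\qquad|g'|_{L^\infty}\lesssim t^{\sigma/2}.
\end{equation}

\subsection{Exponential sums}

We use van der Corput's second derivative test \cite[Theorem 2.2]{GK}. If $g$ is real and $C^2$ on an interval $I$ and satisfies $0<\Lambda\le|g''|\le A\Lambda$ there, then
\begin{equation}\label{eq:vdc}
\Big|\sum_{n\in I\cap\ZZ}e^{ig(n)}\Big|\le C_A\big(|I|\Lambda^{1/2}+\Lambda^{-1/2}\big).
\end{equation}

\section{From Eulerian patches to graphs}\label{sec:graph}

For real $f\in C^1(\TT)$, let
\[
\Om[f]=\{e^{w+ix}: x\in\TT,\ w<f(x)\}\cup\{0\}.
\]

\subsection{The Biot--Savart law on a graph}

\begin{lemma}\label{lemma:velocity}
There is a smooth function $G(h,a,q)$ on $[-\pi,\pi]\times\RR^2$, with values in $\CC$ and with $\p_qG(0,0,0)=1$, such that the following holds. For real $f\in C^1(\TT)$, the velocity $v=K*\chi_{\Om[f]}$ at the boundary point $z=e^{f(x)+ix}$ satisfies
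\begin{equation}\label{eq:VW}
\frac{v(z)}z=\int_{-\pi}^\pi G\big(h,f(x),D_hf(x)\big)\frac{dh}{|h|^{2\alpha}}=:W[f](x)+iV[f](x),
\end{equation}
where $W$ and $V$ are real.
\end{lemma}

\begin{proof}
Substituting $y=ze^{w+ih}$ in $\int_{\Om[f]}K(z-y)\,dy$ gives
\[
\frac{v(z)}z=e^{-2\alpha f(x)}\int_{-\pi}^\pi\int_{-\infty}^{hD_hf(x)}K(1-e^{w+ih})e^{2w}\,dw\,dh .
\]
Split the inner integral at $w=0$. The part from $-\infty$ to $0$ contributes a constant to the double integral, and we write this constant as $c_0\int_{-\pi}^\pi|h|^{-2\alpha}dh$. In the other part, put $w=hq'$ and use $hK(h\,\cdot)=|h|^{-2\alpha}K$. This gives \eqref{eq:VW} with
\[
G(h,a,q)=e^{-2\alpha a}\Big(c_0+\int_0^qK\Big(\frac{1-e^{h(q'+i)}}h\Big)e^{2hq'}\,dq'\Big).
\]
The argument of $K$ is smooth and nonzero for $|h|\le\pi$, and it equals $-(q'+i)$ at $h=0$. So $G$ is smooth, and $\p_qG(0,0,0)=K(-i)=1$.
\end{proof}

By \eqref{eq:VW}, $V$ and $W$ commute with translations. As maps from $C^1(\TT)$ to $C(\TT)$ they are continuous, and bounded on bounded sets.

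\subsection{The graph equation}

We now pass from Definition~\ref{def:patch} to the problem
\begin{equation}\label{eq:graph}
\p_tf+V[f]\,\p_xf=W[f],\qquad f|_{t=0}=f_0 .
\end{equation}
By a \emph{$B^m_p$ solution} on $[0,T]$ we mean a real solution $f\in C^1(\TT\times[0,T])$ with $\sup_t|f(\cdot,t)|_{B^m_p}<\infty$.

\begin{proposition}\label{prop:graph}
Let $f_0\in X$ be real. Then $\Om_0=\Om[f_0]$ is an $X$ domain. If an $\alpha$-patch with initial data $\Om_0$ satisfies $\|\Om_t\|_X\le M$ for a.e.\ $t\in[0,T]$, then \eqref{eq:graph} has a $B^m_p$ solution on some interval $[0,T']$, $T'>0$.
\end{proposition}

\begin{proof}
Statements about $\Om_t$ below are meant for a.e.\ $t$.

\step{Step 1: Finite speed of propagation.}
If $p=\infty$, then $\p\Om_t$ lies in a fixed disk. If $p<\infty$, its length is at most $M^p$. Either way the area of $\Om_t$ is bounded, so $|v|\le A$ for some constant $A$.

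Since $v$ is divergence-free, both $\mu=\chi_{\Om_t}$ and $\mu=1-\chi_{\Om_t}$ are weak solutions of $\p_t\mu+v\cdot\nabla\mu=0$. By mollification, compactly supported Lipschitz test functions are allowed. Given $z_0$ with $d=\dist(z_0,\p\Om_0)>0$, choose the $\mu$ that initially vanishes on the disk $B(z_0,d)$, and let
\[
\zeta(z,t)=(d-|z-z_0|-At)_+ .
\]
Then $\p_t\zeta+v\cdot\nabla\zeta\le0$, so testing with $(\frac T2-t)_+\zeta$ yields $\int_0^{T/2}\!\int\mu\zeta\le0$. Hence $\chi_{\Om_t}=\chi_{\Om_0}$ a.e.\ in $B(z_0,d-At)$ for $t<T/2$. Let $z_0$ run through a countable dense set. Every neighborhood of a point of $\p\Om_t$ meets both $\Om_t$ and its exterior in nonempty open sets, so we obtain
\begin{equation}\label{eq:speed}
\dist(z,\p\Om_0)\le At\qquad\text{for all }z\in\p\Om_t .
\end{equation}
We also see that for small $t$, $\Om_t$ contains a fixed disk about the origin.

\step{Step 2: The boundary is a graph.}
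Let $t$ be small, and let $\g(s)=e^{w(s)+i\theta(s)}$ be a counterclockwise arc-length parametrization of $\p\Om_t$. By Step 1, $|\g|\sim1$ and the length of $\g$ is bounded below. So the Sobolev embedding holds with uniform constants, and $\g$ is bounded in $C^{1,\sigma}$ and in $C^{k-1}$. In particular $w'+i\theta'=\g'/\g$ is bounded in $C^{0,\sigma}$ and has modulus $\sim1$.

The function $\log|z|-f_0(\arg z)$ vanishes on $\p\Om_0$ and is Lipschitz nearby. Thus $|w-f_0(\theta)|\lesssim t$ by \eqref{eq:speed}. Then $|w'-f_0'(\theta)\theta'|\lesssim t^{\sigma/2}$ by \eqref{eq:interp}, and so
\[
1\lesssim|w'|+|\theta'|\lesssim|\theta'|+t^{\sigma/2}.
\]
Hence $|\theta'|\sim1$ for $t\le T'$, if $T'$ is small. Since $\g$ is a simple closed curve around the origin, $\theta$ increases by $2\pi$ over a period. Therefore $\Om_t=\Om[f(\cdot,t)]$, where $f(\theta(s),t)=w(s)$.

The change of variable $x=\theta(s)$ is uniformly bi-Lipschitz, and $\p_x=(\im \g'/\g)^{-1}\p_s$. By induction, $(\p_x^jf)(\theta(s),t)$ is a smooth function of $\g,\dots,\g^{(j)}$, and it is affine in $\g^{(j)}$ when $j\ge2$. It follows that $|f(\cdot,t)|_X\lesssim1$. The same reasoning, applied to $e^{f_0(x)+ix}$ with $\p_s=e^{-f_0}(1+f_0'^2)^{-1/2}\p_x$, shows that $\Om_0$ is an $X$ domain.

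\step{Step 3: The equation.}
Let $C$ bound $|f|$ and $|f_0|$. Choose $\kappa\in C_c^\infty(\RR)$ with $\int_{-\infty}^a\kappa=a$ for $|a|\le C$, so that $\kappa=1$ on $[-C,C]$. For $\phi\in C_c^\infty(\TT\times[0,T'))$, define
\[
\varphi(e^{w+ix},t)=\phi(x,t)\kappa(w)e^{-2w}.
\]
At the boundary point $z=e^{f+ix}$, the outer normal $\mathbf N$ satisfies $\mathbf N\,ds=(1-i\p_xf)z\,dx$. So $v\cdot\mathbf N\,ds=e^{2f}(W[f]-V[f]\p_xf)\,dx$ by \eqref{eq:VW}. Using polar coordinates and the divergence theorem, we find
\[
\int_{\Om_t}\varphi\,dz=\int_\TT f\phi\,dx,\qquad
\int_{\Om_t}v\cdot\nabla\varphi\,dz=\int_\TT\big(W[f]-V[f]\p_xf\big)\phi\,dx .
\]
The first identity also holds for $\p_t\varphi$, $\p_t\phi$, and for $\Om_0$, $f_0$. Thus \eqref{eq:weak} becomes the weak form of \eqref{eq:graph}.

In particular $\p_tf$ is bounded. After a change on a null set of times, $t\mapsto f(\cdot,t)$ is Lipschitz with values in $C(\TT)$ and starts at $f_0$. The $B^m_p$ bound given by \ref{B1} is preserved under uniform limits, so it holds for every $t$. By \eqref{eq:interp}, $t\mapsto f(\cdot,t)$ is then continuous with values in $C^1(\TT)$. So $W[f]-V[f]\p_xf$ is continuous, and $f$ is a $C^1$ solution.
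\end{proof}

\section{Leading order dynamics near one trajectory}\label{sec:linear}

\subsection{The dispersive operator}

For $f\in C^1(\TT)$, define
\[
\La f=\int_\RR D_hf\,\frac{dh}{|h|^{2\alpha}} .
\]
The integral converges absolutely, since $|D_hf|\lesssim(1+|h|)^{-1}$. By scaling, $\La$ is the Fourier multiplier $ic_\alpha\operatorname{sgn}(n)|n|^{2\alpha}$, where $c_\alpha=2\int_0^\infty h^{-1-2\alpha}\sin h\,dh>0$. In particular, it is skew-adjoint.

\subsection{Linearization in a moving frame}

\begin{proposition}\label{prop:linear}
Let $f$ be a $B^m_p$ solution of \eqref{eq:graph} on $[0,T]$ with $f_0(0)=f_0'(0)=0$. There is a $C^1$ path $\xi$ with $\xi(0)=0$ such that $u(x,t)=f(x+\xi(t),t)$ has the following property. For $0<\rho\le1$ and $0\le t\le\min\{T,\rho^{2\alpha}\}$,
\[
\p_tu=\La u+S+R,
\]
where $|\p_x^NS|\lesssim\rho^{-N}$ for every $N\ge0$, $|R|\lesssim1$, and
\begin{equation}\label{eq:R}
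|R(x,t)|\lesssim\rho^{r-2\alpha+\nu}\qquad\text{for }|x|\le\rho .
\end{equation}
\end{proposition}

\begin{proof}
The function $V[f]$ is continuous and bounded on $\RR\times[0,T]$. By Peano's theorem, $\xi'(t)=V[f](\xi(t),t)$, $\xi(0)=0$, has a solution on $[0,T]$; any solution will do. Then
\[
\p_tu=W[u]-(V[u]-V_0)\p_xu,\qquad V_0:=V[u](0,t).
\]
Split $u=u_\flat+u_\sharp$ with $u_\flat=P_{1/\rho}u$, and define
\[
S=W[u_\flat]-\La u_\flat-(V[u_\flat]-V_0)\p_xu_\flat .
\]
Subtracting, we get $R=R_1-R_2-R_3$, where
\begin{gather*}
R_1=W[u]-W[u_\flat]-\La u_\sharp,\\
R_2=(V[u]-V[u_\flat])\,\p_xu_\flat,\qquad R_3=(V[u]-V_0)\,\p_xu_\sharp .
\end{gather*}
By \ref{B2}, the $N$-th derivatives of $u_\flat$ and $\p_xu_\flat$, and hence those of $(1+|h|)D_hu_\flat$, are $O(\rho^{-N})$. The bound on $S$ follows from \eqref{eq:VW} and the chain rule. Also $|R|\lesssim1$, because $u$ and $u_\flat$ are bounded in $C^1$.

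It remains to prove \eqref{eq:R}. We first record three estimates. By \ref{B1},
\begin{equation}\label{eq:high}
|u_\sharp|\lesssim\rho^r,\qquad|\p_xu_\sharp|\lesssim\rho^{r-1},\qquad\text{and hence}\quad|D_hu_\sharp|\lesssim\frac{\rho^r}{\rho+|h|}.
\end{equation}
Next, $\p_tu$ is bounded, so $|u-f_0|\lesssim t\le\rho^\nu$. By \eqref{eq:interp}, $|\p_xu-f_0'|\lesssim t^{\sigma/2}\le\rho^\nu$. Moreover $|f_0(y)|+|f_0'(y)|\lesssim|y|^\nu$, since $f_0(0)=f_0'(0)=0$. Together with \eqref{eq:high}, this gives
\begin{equation}\label{eq:small}
|u|+|\p_xu|+|u_\flat|+|\p_xu_\flat|\lesssim(\rho+|y|)^\nu\qquad\text{at every }y\in\RR .
\end{equation}
Finally, since $\nu<2\alpha<1$, scaling gives
\begin{equation}\label{eq:integral}
\int_\RR(\rho+|h|)^{a-1}\frac{dh}{|h|^{2\alpha}}\lesssim\rho^{a-2\alpha}\qquad\text{for }a=0\text{ and }a=\nu .
\end{equation}
From now on, $|x|\le\rho$.

\step{Estimate of $R_1$:}
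Let $H(h,a,q)=\re G(h,a,q)-q$. Then
\[
R_1=\int_{-\pi}^\pi\big[H(h,u,D_hu)-H(h,u_\flat,D_hu_\flat)\big]\frac{dh}{|h|^{2\alpha}}-\int_{|h|>\pi}D_hu_\sharp\frac{dh}{|h|^{2\alpha}} .
\]
By Lemma~\ref{lemma:velocity}, $|\p_aH|\lesssim1$ and $|\p_qH|\lesssim|h|+|a|+|q|$ on bounded sets. By \eqref{eq:small}, all arguments of $H$ above are $O((\rho+|h|)^\nu)$. The mean value theorem, \eqref{eq:high} and \eqref{eq:integral} now give
\[
|R_1|\lesssim\rho^r+\int_\RR(\rho+|h|)^\nu\frac{\rho^r}{\rho+|h|}\frac{dh}{|h|^{2\alpha}}\lesssim\rho^{r-2\alpha+\nu}.
\]

\step{Estimate of $R_2$:}
Since $G$ is Lipschitz on bounded sets, \eqref{eq:high} and \eqref{eq:integral} give $|V[u]-V[u_\flat]|\lesssim\rho^{r-2\alpha}$. By \eqref{eq:small}, $|\p_xu_\flat|\lesssim\rho^\nu$. So $|R_2|\lesssim\rho^{r-2\alpha+\nu}$.

\step{Estimate of $R_3$:}
Since $\p_xu$ is bounded in $C^{0,\nu}$, the second difference $u(x+h)-u(x)-u(h)+u(0)$ is both $O(|h||x|^\nu)$ and $O(|x||h|^\nu)$. Thus
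\[
|D_hu(x)-D_hu(0)|\lesssim\min\{\rho^\nu,\rho|h|^{\nu-1}\}\lesssim\rho(\rho+|h|)^{\nu-1}.
\]
Also $|u(x)-u(0)|\lesssim\rho$. By \eqref{eq:VW} and \eqref{eq:integral}, $|V[u](x)-V_0|\lesssim\rho^{1-2\alpha+\nu}$. With \eqref{eq:high}, we get $|R_3|\lesssim\rho^{r-2\alpha+\nu}$.
\end{proof}

\section{Dispersive estimates for wave packets}\label{sec:packets}

Fix a nonzero real $\psi\in C_c^\infty(1,2)$. For large $\la$, the trigonometric polynomial
\[
\Phi_\la(x,t)=\sum_{n\ge1}\psi(n/\la)\,e^{i(nx+c_\alpha n^{2\alpha}t)}
\]
solves $\p_t\Phi_\la=\La\Phi_\la$ and has frequencies in $(\la,2\la)$. It satisfies $|\Phi_\la|\lesssim\la$ and $|\Phi_\la(\cdot,t)|_{L^2}^2\sim\la$. We attach to $\la$ the length and time scales
\begin{equation}\label{eq:scales}
\rho=\la^{\delta-1},\qquad\tau=\rho^{2\alpha},\qquad\text{where}\quad\delta=\frac{\nu}{2(r+\nu+1)} .
\end{equation}

\begin{lemma}\label{lemma:packet}
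For all large $\la$ and every $N\ge0$,
\begin{align}
|\Phi_\la(x,t)|&\lesssim\la^{-N}&&\text{for }\rho\le|x|\le\pi,\ |t|\le\tau,\label{eq:tail}\\
|\Phi_\la(\cdot,0)|_{L^q}&\lesssim\la^{1-\frac1q}&&\text{for }1\le q\le\infty,\label{eq:focused}\\
|\Phi_\la(\cdot,\pm\tau)|_{L^q}&\lesssim\la^{1-\frac1q-\alpha\delta(1-\frac2q)}&&\text{for }2\le q\le\infty.\label{eq:dispersed}
\end{align}
\end{lemma}

\begin{proof}
The $N$-th derivative in $n$ of $\psi(n/\la)e^{ic_\alpha n^{2\alpha}t}$ is $O\big(\la^{-N}(1+\la^{2\alpha}|t|)^N\big)$. Summing by parts $N$ times, we get
\[
|\Phi_\la(x,t)|\lesssim\la\Big(\frac{1+\la^{2\alpha}|t|}{\la|x|}\Big)^N\qquad\text{for }|x|\le\pi .
\]
For $|x|\ge\rho$ and $|t|\le\tau$, the fraction is at most $2\la^{-(1-2\alpha)\delta}$. This proves \eqref{eq:tail}. For $t=0$, the cases $N=0$ and $N=2$ give $|\Phi_\la|\lesssim\la(1+\la|x|)^{-2}$, which proves \eqref{eq:focused}.

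On $[\la,2\la]$, the phase $g(n)=nx\pm c_\alpha n^{2\alpha}\tau$ satisfies $|g''|\sim\la^{2\alpha\delta-2}$, because $0<2\alpha<1$. By \eqref{eq:vdc}, the sum of $e^{ig(n)}$ over any subinterval is $O(\la^{\alpha\delta}+\la^{1-\alpha\delta})=O(\la^{1-\alpha\delta})$. The weight $\psi(n/\la)$ has bounded variation, so partial summation gives \eqref{eq:dispersed} for $q=\infty$. Interpolating with the $L^2$ norm gives the remaining cases.
\end{proof}

\section{Proof of H\"older and Sobolev illposedness}\label{sec:proof}

\subsection{Illposedness of the graph equation}

Put
\[
b=\alpha\delta\Big(\frac12-\frac1p\Big),\qquad\ep=|b|.
\]
Then $0<2\ep\le\alpha\delta<\nu/2$. The positivity of $\ep$ is where we use $p\neq2$.

\begin{proposition}\label{prop:illposed}
There is a real $f_0\in B^{m+\ep}_p$ for which \eqref{eq:graph} has no $B^m_p$ solution on any interval $[0,T]$, $T>0$.
\end{proposition}

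\begin{proof}
\step{Step 1: The initial data.}
We use a packet that spreads if $p<2$ and one that focuses if $p>2$. With $\tau=\tau(\la)$ as in \eqref{eq:scales}, let
\[
\phi_\la(x,t)=\begin{cases}\Phi_\la(x,t)&\text{if }p<2,\\ \Phi_\la(x,t-\tau)&\text{if }p>2.\end{cases}
\]
In the first case $b=-\ep$, and in the second $b=\ep$. In both, \eqref{eq:focused} and \eqref{eq:dispersed} give
\begin{equation}\label{eq:norms}
|\phi_\la(\cdot,0)|_{L^p}\lesssim\la^{1-\frac1p-b-\ep},\qquad|\phi_\la(\cdot,\tau)|_{L^{p'}}\lesssim\la^{\frac1p+b-\ep}.
\end{equation}
Let $\la$ range over all sufficiently large powers of $2$, and define
\[
f_0(x)=a_0+a_1\sin x+\sum_\la\la^{b-r-1}\re\phi_\la(x,0).
\]
By \eqref{eq:norms}, the term with index $\la$ has $L^p$ norm $O(\la^{-m-\ep})$. So $f_0\in B^{m+\ep}_p\subset C^1$ by \ref{B3} and \ref{B1}. We choose $a_0,a_1\in\RR$ so that $f_0(0)=f_0'(0)=0$. The terms of the series have disjoint frequency supports, and therefore
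\begin{equation}\label{eq:initial}
\langle f_0,\phi_\la(\cdot,0)\rangle=\tfrac12\la^{b-r-1}|\phi_\la(\cdot,0)|_{L^2}^2\sim\la^{b-r}.
\end{equation}

\step{Step 2: An almost conserved quantity.}
Suppose that $f$ is a $B^m_p$ solution on $[0,T]$, and let $u$ be as in Proposition~\ref{prop:linear}. Take $\la$ so large that $\tau\le T$, and let $\rho$ be as in \eqref{eq:scales}. Since $\p_t\phi_\la=\La\phi_\la$ and $\La$ is skew-adjoint,
\[
\frac d{dt}\langle u,\phi_\la\rangle=\langle S,\phi_\la\rangle+\langle R,\phi_\la\rangle\qquad\text{for }0\le t\le\tau .
\]
The Fourier coefficients of $S$ at frequencies $n\in(\la,2\la)$ are $O((\la\rho)^{-N})=O(\la^{-\delta N})$ for every $N$. So $\langle S,\phi_\la\rangle$ is smaller than any power of $\la$. By \eqref{eq:tail}, so is the part of $\langle R,\phi_\la\rangle$ coming from $\rho\le|x|\le\pi$. By \eqref{eq:R} and $|\phi_\la|\lesssim\la$, the part coming from $|x|\le\rho$ is $O(\la\rho^{r-2\alpha+\nu+1})$. Integrating over $[0,\tau]$ and using \eqref{eq:scales}, we obtain
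\begin{equation}\label{eq:conserved}
\big|\langle u(\cdot,\tau),\phi_\la(\cdot,\tau)\rangle-\langle f_0,\phi_\la(\cdot,0)\rangle\big|\lesssim\la\rho^{r+\nu+1}=\la^{-r-\frac\nu2}\le\la^{b-r-\ep}.
\end{equation}

\step{Step 3: The contradiction.}
The function $u(\cdot,\tau)$ is a translate of $f(\cdot,\tau)$, so it is bounded in $B^m_p$. Since $P_\la u$ is orthogonal to $\phi_\la$, H\"older's inequality and \eqref{eq:norms} give, at time $\tau$,
\[
|\langle u,\phi_\la\rangle|\le|u-P_\la u|_{L^p}|\phi_\la|_{L^{p'}}\lesssim\la^{-m}\la^{\frac1p+b-\ep}=\la^{b-r-\ep}.
\]
Combined with \eqref{eq:initial} and \eqref{eq:conserved}, this yields $\la^{b-r}\lesssim\la^{b-r-\ep}$, which fails for large $\la$.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorems~\ref{thm:holder} and~\ref{thm:sobolev}]
Let $f_0$ be given by Proposition~\ref{prop:illposed}. By \ref{B1}, $f_0\in X$. By Proposition~\ref{prop:graph}, $\Om_0=\Om[f_0]$ is an $X$ domain. Suppose that an $\alpha$-patch with initial data $\Om_0$ is essentially bounded in $X$ on some interval $[0,T]$. Then Proposition~\ref{prop:graph} provides a $B^m_p$ solution of \eqref{eq:graph}, contrary to Proposition~\ref{prop:illposed}.
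\end{proof}

\begin{remark}
The small loss of regularity noted in \cite{KL} also follows. The number $\ep$ depends continuously on $(m,\frac1p)$. Let $Y$ be obtained from $X$ by slightly lowering $k+\beta$ in the H\"older case, or by slightly raising $\frac1p<1$ in the Sobolev case. By the Besov embeddings, the function $f_0$ constructed for $Y$ still lies in $X$. This gives an $X$ domain from which no patch stays bounded even in $Y$.
\end{remark}

\end{document}
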